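\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usetikzlibrary{arrows.meta,calc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}

\title{A Short Proof of the Polarity Master Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2026, Jiang, Liu, and Liu proved the \emph{polarity master theorem},
which derives incidence theorems from quadrilateral tilings of closed
surfaces, orientable or not. We give a short, self-contained proof. Meshing
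gears placed at the vertices put an arrow across every edge, and a face is
coherent exactly when its incoming and outgoing edge weights have equal
products. The argument needs no covering space, characteristic class, vertex
coloring, or cross-ratio, and it has no case distinction. It also allows the
nonconjugacy hypothesis to be weakened.

A second argument unfolds the tiling into one polygon. It proves the
Hermitian version over division rings without gauge theory or the
classification of surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Many theorems of projective geometry assert that one incidence in a
configuration is forced by the others. Often the incidences can be arranged
as the faces of a closed surface, and the theorem becomes a cancellation
along the edges. Richter-Gebert~\cite{RG} developed this idea for
triangulations. The \emph{master theorem} of Fomin and
Pylyavskyy~\cite[Theorem~2.6]{FP} does so for quadrilateral tilings of
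oriented surfaces labeled by points and hyperplanes.

Later papers examine the role of the coefficients: Pylyavskyy and
Skopenkov~\cite{PS} vary the field, K\"uhne and Larson~\cite{KL} work over
commutative rings, and Izosimov~\cite{Iz} treats division rings. Jiang, Liu,
and Liu~\cite{JLL} add a polarity and thereby reach nonorientable surfaces.
Our purpose is to simplify the proof of their main theorem, which we now state
in its general form.

Fix a field $k$, a finite-dimensional $k$-vector space $V$ with
$\dim V\ge3$, and a nondegenerate symmetric bilinear form $\beta$ on $V$.
Two points $[a],[b]\in\PP(V)$ are \emph{conjugate} when $\beta(a,b)=0$. For a
projective subspace $L$, let $L^\perp$ consist of the points conjugate to all
points of $L$. A quadrilateral with cyclic labels $A,C,B,D\in\PP(V)$ is
\emph{coherent} if $A=B$, or $C=D$, or the line $AB$ meets $(CD)^\perp$. In
the plane, the last condition says that $AB$ contains the pole of $CD$; the
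two lines are then called conjugate, and we write $AB\perp_\beta CD$. A tiling
of a surface satisfies the \emph{parity condition} if its
orientation-reversing closed edge paths are precisely those of odd length.

\begin{theorem}[Polarity master theorem {\cite[Theorems~1.1 and~3.7]{JLL}}]
\label{thm:main}
Let $Q$ be a quadrilateral tiling of a closed connected surface $S$
satisfying the parity condition. Label its vertices by points of $\PP(V)$ so
that adjacent vertices have nonconjugate labels, and let $f_0$ be a face. If
all faces other than $f_0$ are coherent, then so is $f_0$.
\end{theorem}

\begin{example}[Hesse's theorem {\cite[Example~1.3]{JLL}}]
\label{ex:hesse}
Identifying antipodal points on the surface of a cube gives a tiling of
$\mathbb{RP}^2$ with three faces $ACBD$, $ABCD$, and $ABDC$. The parity
condition holds because the cube graph is bipartite, with antipodal vertices
at odd distance. For planar labels, the resulting statement is that
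$AB\perp_\beta CD$ and $AC\perp_\beta BD$ imply $AD\perp_\beta BC$.
\end{example}

The proof in \cite[Section~3]{JLL} expresses the parity condition through the
first Stiefel--Whitney class and separates the orientable and nonorientable
cases. In the latter, it lifts $Q$ to the orientation double cover,
constructs a two-coloring exchanged by the deck involution, and checks that a
cross-ratio attached to a face depends neither on the lift nor on the initial
vertex of a given color. The cancellation of Fomin and Pylyavskyy is then
applied to these cross-ratios. We keep the cancellation and replace everything
leading up to it by one observation: \emph{under the parity condition, meshing
gears placed at the vertices can all turn at once.}

The gears come from topological graph theory. They are the
pseudo-orientations of Wilson~\cite{Wi}, pictured as gears by Koike, Pellicer,
Raggi, and Wilson~\cite[Section~3]{KPRW}. The arrows they produce form an
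alternating orientation of the dual graph, and Nakamoto and Suzuki~\cite{NS}
showed that such an orientation exists exactly under the parity condition;
see also \cite{DE} and \cite[Theorem~2]{KSS}. Our contribution is the use of
this structure to prove Theorem~\ref{thm:main}. We construct it directly and
assume none of these results. The arrows also give a condition under which
adjacent labels may be conjugate (Proposition~\ref{prop:null}).

We next consider a division ring $K$ with an involutive anti-automorphism
$\sigma$, and a nondegenerate $\sigma$-Hermitian form $h$ on a right
$K$-vector space $V$. Coherence for $h$ is recalled in
Definition~\ref{def:hermitian}.

\begin{theorem}[Hermitian polarity master theorem {\cite[Theorem~6.6]{JLL}}]
\label{thm:hermitian}
Theorem~\ref{thm:main} holds with $h$ in place of $\beta$ in each of the
following cases:
\begin{enumerate}
\item[(i)] $K$ is a field and $\sigma=\id$;
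\item[(ii)] $K$ is a field and $S$ is orientable;
\item[(iii)] $S$ is a sphere.
\end{enumerate}
\end{theorem}

Case (i) is Theorem~\ref{thm:main}, so \cite[Section~6]{JLL} contains a second
proof of that theorem; we know of no others. It extends the method of
Izosimov~\cite{Iz}, using connections with values in a semidirect product,
their correspondence with representations of the fundamental group, and the
standard presentations of surface groups. We instead unfold $Q$ into a polygon
and observe that paired sides lie an odd number of steps apart. The alternating
product we use is that of the coherent polygons in \cite[Section~4]{FP} and
\cite[Section~3]{JLL}. The unfolding itself is classical, and a dual form of
it, with a similar parity count, is used by Koizumi, Sasajima, and
Suzuki~\cite[Section~2]{KSS} to orient embedded graphs.

Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:main} proves
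Theorem~\ref{thm:main}, and Section~\ref{sec:hermitian}, which is independent
of it, proves Theorem~\ref{thm:hermitian}. We do not revisit the further
results of \cite{JLL}, such as the converse of Theorem~\ref{thm:hermitian} and
the Euler-genus formula.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The Coherence Equation}

Lowercase letters denote vectors representing the corresponding points. The
following criterion is \cite[Proposition~3.2]{JLL} with denominators cleared.
It requires no nonconjugacy assumption.

\begin{lemma}
\label{lem:coherence}
A quadrilateral with cyclic labels $A,C,B,D$ is coherent if and only if
\[
  \beta(a,c)\,\beta(b,d)=\beta(a,d)\,\beta(b,c).
\]
\end{lemma}

\begin{proof}
If $A=B$ or $C=D$, both conditions hold. Otherwise, a point $[sa+tb]$ of $AB$
lies in $(CD)^\perp$ exactly when
\[
  s\beta(a,c)+t\beta(b,c)=0,\qquad s\beta(a,d)+t\beta(b,d)=0.
\]
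This system has a nonzero solution exactly when its determinant vanishes.
\end{proof}

\subsection{Topological Conventions}

A \emph{quadrilateral tiling} presents a closed surface as a finite set of
squares, the \emph{faces}, whose sides are glued in pairs. Each pair of sides
becomes an \emph{edge}. This includes the regular quadrangulations of
\cite{JLL}.

A \emph{local orientation} at a point is one of the two senses of rotation
about it. It can be carried continuously along any path. A closed path
\emph{reverses orientation} if the sense of rotation comes back reversed.
This property is unchanged when the closed path is deformed continuously.

\section{Polarity Master Theorem}
\label{sec:main}

\subsection{The Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a sense of rotation at one vertex. Carry it along edge paths to all
other vertices, reversing it once for each edge traversed. By the parity
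condition, this rule returns it unchanged along every closed edge path.
Hence each vertex receives a well-defined rotation, and the rotations at the
two ends of an edge, compared along that edge, are opposite.

Like meshing gears, these two rotations cross the edge in the same direction:
a counterclockwise rotation about the left end of a horizontal segment and a
clockwise rotation about its right end both cross it upward. Draw an arrow
across the edge in this common direction. At each corner of a face, the
rotation enters the face through one side and leaves through the other. So
the arrows point into the face across two opposite sides, and out of it across
the other two (Figure~\ref{fig:gears}).

Represent the label of each vertex $v$ by a vector $a_v$, and give an edge $e$
with ends $u,v$ the weight $w(e)=\beta(a_u,a_v)=\beta(a_v,a_u)\ne0$. Let
$\In(f)$ and $\Out(f)$ be the products of the weights on the two incoming and
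the two outgoing sides of a face $f$. By Lemma~\ref{lem:coherence}, $f$ is
coherent if and only if $\In(f)=\Out(f)$. Every arrow enters one face and
leaves one face, so
\[
  \prod_f\In(f)=\prod_e w(e)=\prod_f\Out(f).
\]
Cancelling the equal nonzero factors with $f\ne f_0$ leaves
$\In(f_0)=\Out(f_0)$.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.25,font=\small,
  gear/.style={-{Latex[length=1.8mm]},blue!65!black,line width=.7pt},
  cross/.style={-{Latex[length=2.4mm]},red!70!black,line width=1.2pt},
  lab/.style={fill=white,inner sep=2pt}]
  \coordinate (A) at (0,2); \coordinate (C) at (2,2);
  \coordinate (B) at (2,0); \coordinate (D) at (0,0);
  \draw[line width=.8pt] (A)--(C)--(B)--(D)--cycle;
  \foreach \X in {A,B,C,D} \node[lab] at (\X) {$\X$};
  \draw[gear] ($(A)+(155:.45)$) arc (155:475:.45);
  \draw[gear] ($(B)+(-25:.45)$) arc (-25:295:.45);
  \draw[gear] ($(C)+(25:.45)$) arc (25:-295:.45);
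  \draw[gear] ($(D)+(205:.45)$) arc (205:-115:.45);
  \draw[cross] (1,1.7)--(1,2.35);
  \draw[cross] (1,.3)--(1,-.35);
  \draw[cross] (-.3,1)--(.35,1);
  \draw[cross] (2.3,1)--(1.65,1);
  \node at (1,1) {$f$};
\end{tikzpicture}
\caption{Rotations and arrows around a face. Here
$\In(f)=\beta(a,d)\beta(b,c)$ and $\Out(f)=\beta(a,c)\beta(b,d)$.}
\label{fig:gears}
\end{figure}

\subsection{Conjugate Labels}

Nonconjugacy was used only in the last line of the proof, and it can be
relaxed. Call an arrow \emph{null} if the edge it crosses has weight zero.
Regard the arrows as the arcs of a directed graph on the set of faces.

\begin{proposition}
\label{prop:null}
Theorem~\ref{thm:main} remains true when adjacent labels are allowed to be
conjugate, provided that every directed cycle of null arrows passes
through~$f_0$.
\end{proposition}

\begin{proof}
We may assume that a null arrow exists. If one enters a face $f\ne f_0$, then
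$\Out(f)=\In(f)=0$, so a null arrow leaves $f$. Follow null arrows forward.
By hypothesis no face is entered twice before we enter $f_0$, so we do enter
$f_0$, and $\In(f_0)=0$. Following them backward gives $\Out(f_0)=0$ in the
same way. Lemma~\ref{lem:coherence} now shows that $f_0$ is coherent.
\end{proof}

\begin{example}[The Hesse tiling]
In Example~\ref{ex:hesse}, any two faces share a pair of opposite sides. Up to
reversing all arrows, they therefore run
\[
  ACBD\longrightarrow ABCD\longrightarrow ABDC\longrightarrow ACBD,
\]
with two arrows at each step. Every directed cycle visits all three faces.
Thus the tiling proves Hesse's theorem with no nonconjugacy assumption.
\end{example}

\section{Hermitian Polarity over Division Rings}
\label{sec:hermitian}

Over a division ring the face equations must be combined in a definite order.
We obtain one by attaching the faces to $f_0$ one at a time.

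\subsection{Hermitian Coherence}

The form $h$ is additive in each variable and satisfies
$h(xs,yt)=\sigma(s)h(x,y)t$ and $h(y,x)=\sigma(h(x,y))$. Points $[a],[b]$ are
conjugate when $h(a,b)=0$. Adjacent labels are nonconjugate throughout this
section.

\begin{definition}[{\cite[Section~6.2]{JLL}}]
\label{def:hermitian}
A face with cyclic labels $A,C,B,D$ is \emph{coherent} for $h$ if
\begin{equation}
\label{eq:hermitian}
  h(a,d)=h(a,c)\,h(b,c)^{-1}\,h(b,d).
\end{equation}
\end{definition}

For $h=\beta$, this is the equation of Lemma~\ref{lem:coherence}. It is
unaffected by rescaling the vectors. It is also independent of how the
boundary is read. Indeed, written as $h(a,c)^{-1}h(a,d)=h(b,c)^{-1}h(b,d)$,
it is symmetric in $A$ and $B$, while applying $\sigma$ to
\eqref{eq:hermitian} gives the equation for the order $D,B,C,A$. These two
reflections generate the symmetries of the square.

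For a directed edge $e$ from $u$ to $v$, let $\bar e$ be its reverse, and put
$w(e)=h(a_u,a_v)$, where $a_v$ represents the label of $v$. For a closed edge
path of even length, set
\[
  \chi(e_1\cdots e_{2n})
  =w(e_1)\,w(\bar e_2)^{-1}\cdots w(e_{2n-1})\,w(\bar e_{2n})^{-1}.
\]
A face $f$ is coherent exactly when $\chi(\partial f)=1$.

\begin{lemma}
\label{lem:replace}
If $xyz\bar e$ is the boundary of a coherent face, then replacing an
occurrence of $e$ in a path by $xyz$ does not change $\chi$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:hermitian}, read in the two directions, gives
\[
  w(e)=w(x)\,w(\bar y)^{-1}w(z),\qquad
  w(\bar e)^{-1}=w(\bar x)^{-1}w(y)\,w(\bar z)^{-1}.
\]
Use the first identity if $e$ is in an odd position and the second otherwise.
Later edges move by two positions, so their factors are unchanged.
\end{proof}

\subsection{Unfolding the Tiling}

Start with the square $f_0$. As long as some face is unused, connectedness of
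$S$ provides an unused face that shares an edge with a used one. Attach it to
the current polygon along that side only. The result is again a disk, and one
side of its boundary has been replaced by three. We end with a polygon $P$
that contains every face once, and $S$ is recovered by gluing the sides of $P$
in pairs. The boundary of $P$ traces a closed edge path
$\partial P=e_1\cdots e_{2n}$ in $S$. If sides $i$ and $j$ are paired, then
$e_j=\bar e_i$ or $e_j=e_i$.

\begin{lemma}
\label{lem:odd}
If sides $i<j$ of $P$ are paired, then $j-i$ is odd. If $S$ is orientable,
then moreover $e_j=\bar e_i$.
\end{lemma}

\begin{proof}
Draw $P$ as a strictly convex polygon, and join two identified interior points
of these sides by a chord. The chord becomes a loop in $S$. A thin strip around
it closes up to an annulus if $e_j=\bar e_i$, and to a M\"obius band if
$e_j=e_i$. Thus the loop reverses orientation exactly in the second case,
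which cannot occur on an orientable surface.

Slide the ends of the chord, keeping them identified, until the first reaches
the terminal corner of side $i$. Then push the chord onto the boundary of $P$.
If $e_j=\bar e_i$, the loop becomes $e_{i+1}\cdots e_{j-1}$, so $j-i-1$ is
even by the parity condition. If $e_j=e_i$, it becomes $e_{i+1}\cdots e_j$, so
$j-i$ is odd.
\end{proof}

\subsection{The Hermitian Polarity Master Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hermitian}]
All the faces attached to $f_0$ are coherent, so Lemma~\ref{lem:replace} gives
$\chi(\partial f_0)=\chi(\partial P)$. We show that $\chi(\partial P)=1$.

By Lemma~\ref{lem:odd}, each pair of sides occupies one odd and one even
position. If $e$ is the edge in the odd position, the pair contributes the
factors $w(e)$ and $w(e)^{-1}$ when the other side reads $\bar e$, and the
factors $w(e)$ and $\sigma(w(e))^{-1}$ when it reads $e$. Over a field, they
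cancel if $\sigma=\id$. They also cancel if $S$ is orientable, since only the
first alternative then occurs. This proves (i) and (ii).

The image of $\partial P$ in $S$ is a connected graph with $n$ edges whose
complement is one open disk. If $S$ is a sphere, Euler's formula shows that
this graph has $n+1$ vertices, so it is a tree. A nonempty closed path in a
tree contains consecutive edges $e\bar e$, for instance at a vertex farthest
from its start. Their factors in $\chi$ are adjacent and mutually inverse.
Deleting these two edges therefore preserves $\chi$, and repeated deletion
leads to the empty path. This proves (iii).
\end{proof}

\begin{example}[Unfolding the Hesse tiling]
Take $f_0=ABDC$, and attach $ABCD$ along $AB$ and $ACBD$ along $BD$. The
boundary of the resulting octagon visits $A,D,C,B,C,A,D,C,A$. Its paired sides
are $(1,6)$, $(2,7)$, $(3,4)$, and $(5,8)$. If the two attached faces are
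coherent and $K$ is a field, then
\[
  \chi(\partial f_0)
  =\frac{h(a,d)\,h(d,c)\,h(c,a)}{h(d,a)\,h(c,d)\,h(a,c)}.
\]
This equals $1$ for a symmetric form. For the complex Hermitian counterexample
in \cite[Section~6.2]{JLL}, it equals $(1+i)/(1-i)=i$, the value found there.
\end{example}

\begin{thebibliography}{99}

\bibitem{DE}
B.~Dunshee and M.~N.~Ellingham,
\emph{A Fano framework for embeddings of graphs in surfaces},
arXiv:2501.00596.

\bibitem{FP}
S.~Fomin and P.~Pylyavskyy,
\emph{Incidences and tilings}, arXiv:2305.07728.

\bibitem{Iz}
A.~Izosimov,
\emph{Surface topology and incidence theorems over division rings},
arXiv:2603.00288.

\bibitem{JLL}
Y.~Jiang, P.~Liu, and Z.~Liu,
\emph{Incidence geometry with polarity and tiled surfaces},
arXiv:2611.16862.

\bibitem{KPRW}
H.~Koike, D.~Pellicer, M.~Raggi, and S.~Wilson,
\emph{Flag bicolorings, pseudo-orientations, and double covers of maps},
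arXiv:1301.4421.

\bibitem{KSS}
S.~Koizumi, K.~Sasajima, and Y.~Suzuki,
\emph{Good orientations of graphs on closed surfaces}, arXiv:2612.18064.

\bibitem{KL}
L.~K\"uhne and M.~Larson,
\emph{Absolute incidence theorems and tilings}, arXiv:2512.14316.

\bibitem{NS}
A.~Nakamoto and Y.~Suzuki,
\emph{Partially broken orientations of Eulerian graphs on closed surfaces},
Discrete Math. \textbf{347} (2024), 114016.

\bibitem{PS}
P.~Pylyavskyy and M.~Skopenkov,
\emph{Incidences, tilings, and fields}, arXiv:2505.02229.

\bibitem{RG}
J.~Richter-Gebert,
\emph{Meditations on Ceva's theorem},
in The Coxeter Legacy, Amer. Math. Soc., 2006, 227--254.

\bibitem{Wi}
S.~E.~Wilson,
\emph{Riemann surfaces over regular maps},
Canad. J. Math. \textbf{30} (1978), 763--782.

\end{thebibliography}

\end{document}
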